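\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oct}{\mathbb{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\Box$\medskip}

\title{A presentation for the octonionic modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Up to commensurability and conjugacy, the isometry group ${\rm F}_{4(-20)}$ of the octonionic hyperbolic plane contains a single cusped lattice, the octonionic modular group. We find a presentation for this group. Like ${\rm PSL}(2,\Z)$, it is obtained from its cusp stabilizer by adjoining an inversion and one cubic relation. The proof is by hand. It rests on showing that the depth one Cygan balls containing any given boundary point form a connected family. As applications, the group is perfect and is generated by two elements of finite order.
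\end{abstract}

\section{Introduction}

The symmetric spaces of negative curvature are the real, complex and quaternionic hyperbolic spaces, together with the 16-dimensional octonionic plane ${\rm H}^2_\oct$. Each carries arithmetic lattices which are easy to define. Finding generators and relations for them is much harder, and the difficulty grows quickly with the dimension.

For the real hyperbolic spaces one has Coxeter groups and Swan's presentations of Bianchi groups (\cite{Sw}). In the complex case, the first two Picard modular groups were presented in \cite{FP} and \cite{FFP} by means of fundamental domains. Mark and Paupert (\cite{MP}) replaced fundamental domains by horoball coverings, which has led to presentations of several more Picard groups and their relatives (\cite{Po}, \cite{DX}, \cite{Y}). They also obtained the first presentation of a lattice in ${\rm Sp}(2,1)$. That computation, in dimension 8, produced 968,480 relations.

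As far as we are aware, no presentation has been found for any lattice in the remaining group ${\rm F}_{4(-20)}={\rm Isom}({\rm H}^2_\oct)$. The closest work is Allcock's (\cite{A}). He showed that the automorphism groups of two integral forms of the exceptional Jordan algebra are generated by octonionic reflections. He also identified the corresponding group acting on the line ${\rm H}^1_\oct\simeq{\rm H}^8_\R$ with the rotation subgroup of a real reflection group; see \cite{FKN} for related groups of $2\times 2$ matrices.

Here we find a presentation for the \emph{octonionic modular group} $\Gamma$, the subgroup of ${\rm F}_{4(-20)}$ preserving the Hermitian $3\times 3$ matrices over the integral octonions. Its cusp stabilizer is $\Gamma_\infty=N\rtimes M$, where $N$ is a Heisenberg group of Hirsch length 15 and $M$ is the double cover of ${\rm Sp}_6(2)$. Theorem~\ref{main} states that
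$$\Gamma=\la\, \Gamma_\infty,\ I \ \mid\ I^2,\ [I,M],\ (UI)^3 \,\ra$$
for a specific element $U\in\Gamma_\infty$. Written out in full, this has 23 generators and 248 relations, of which 239 merely describe $\Gamma_\infty$ (Theorem~\ref{explicit}). We deduce that $\Gamma$ is perfect and has two generators (Corollary~\ref{gens}).

Up to commensurability this settles the presentation problem for cusped octonionic lattices. Indeed every lattice in ${\rm F}_{4(-20)}$ is arithmetic (\cite{Cor}, \cite{GS}), a non-cocompact one is defined over $\Q$, and a $\Q$-form of ${\rm F}_4$ is determined by its real form (\cite{SV}). So every cusped lattice is commensurable with a conjugate of $\Gamma$. Our method does not reach cocompact lattices, nor complex and quaternionic lattices of arbitrary dimension.

We use the levels and the proximal cusp complex of \cite{MP}. In that paper the complex is made simply connected by raising the level until horoballs cover the space. We show instead that for $\Gamma$ it is already simply connected at level one, so that no deeper cusps need to be enumerated. The scheme, which is to push loops downwards along a Euclidean algorithm, is classical (see \cite{Coh}, \cite{CP}), and the use of such an algorithm in ${\rm H}^2_\oct$ is due to Allcock. The existence of a reduction step gives generators. To get relations one must show that all possible reduction steps are connected to each other, and this is the new ingredient (Proposition~\ref{key}).

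Section 2 explains how the presentation is read off from a complex of cusps. Section 3 describes the cusps and isometries of ${\rm H}^2_\oct$. Section 4 proves the connectedness statement, and Section 5 applies it to $\Gamma$.

\section{Cusp complexes and lattice presentations}

\subsection{A criterion for simple connectivity}

Let $\cC$ be a simplicial 2-complex in which any three pairwise adjacent vertices span a triangle. Let $h$ be a function from the vertices to $\Z_{\geqslant 0}$ which vanishes at exactly one vertex. Denote by $L(p)$ the set of neighbors $q$ of $p$ with $h(q)<h(p)$.

\begin{lem}\label{morse} Suppose that for each vertex $p$ with $h(p)>0$:
\begin{itemize}
\item[(a)] $L(p)$ spans a nonempty connected subgraph;
\item[(b)] every neighbor $q$ of $p$ with $h(q)=h(p)$ is adjacent to a vertex of $L(p)$.
\end{itemize}
Then $\cC$ is connected and simply connected.
\end{lem}

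\Pf Connectedness follows from (a). Take an edge loop on which $h$ has maximum $m>0$. By (b) we may push each edge with both ends at height $m$ across a triangle whose third vertex is lower. Each vertex $p$ of height $m$ is then preceded and followed by vertices of $L(p)$, and by (a) it can be bypassed inside $L(p)$. This lowers the maximum, and we conclude by induction. \EPf

\subsection{From the complex to a presentation}

Let a group $\Gamma$ act on a connected simplicial graph, transitively on oriented edges. Fix an edge $(\infty,0)$, let $\Gamma_\infty$ be the stabilizer of $\infty$, and let $M$ be the subgroup fixing both $\infty$ and $0$. Suppose that an involution $I$ exchanges $\infty$ and $0$ and commutes with $M$, and that $(UI)^3=1$ for some $U\in\Gamma_\infty$. Then $UI$ cyclically permutes the vertices of the triangle $(0,\infty,U0)$. The following is a special case of \cite{Br}.

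\begin{lem}\label{pres} If filling in the $\Gamma$-translates of this triangle gives a simply connected complex, then $\Gamma=\la \Gamma_\infty, I \mid I^2, [I,M], (UI)^3\ra$.
\end{lem}

\Pf Let $\tilde\Gamma=\Gamma_\infty *_M (M\times\la I\ra)$. Its Bass--Serre tree maps equivariantly to the barycentric subdivision of the graph. The map is bijective on the star of each vertex, so it is the universal covering. Hence $\tilde\Gamma\to\Gamma$ is onto, and its kernel is the fundamental group of the graph. The conjugates of $(UI)^3$ represent the boundaries of the filled triangles, so they generate this kernel. \EPf

\subsection{The classical example: $\Gamma={\rm PSL}(2,\Z)$}

Let $\cC$ be the Farey complex and $h(a/c)=c^2$. Move a vertex $p\neq\infty$ to $\infty$, and let $\xi$ be the resulting image of $\infty$. Then $L(p)$ becomes the set of integers $n$ with $|\xi-n|<1$, which is a point or an edge. Lemmas~\ref{morse} and \ref{pres} give $\la T,I\mid I^2,(TI)^3\ra$. In the octonionic case the integers are replaced by a lattice in a 15-dimensional Heisenberg group, and the interval by a Cygan ball.

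\section{The octonionic hyperbolic plane}\label{setup}

We refer to \cite{A} and \cite{SV} for the exceptional Jordan algebra, and to \cite{CSm} for the integral octonions. Equip $\oct$ with the inner product $\la x,y\ra=\re(\bar xy)$, and let $\cO\subset\oct$ be Coxeter's ring of integral octonions. It is an $E_8$ lattice whose roots are its 240 units, of length 1. The sublattice $\Lambda=\cO\cap\im\oct$ is an $E_7$ lattice whose roots are the 126 imaginary units. The set $\Lambda'=\{\im\nu \mid \nu\in\cO,\ \re\nu=-1/2\}$ is the nontrivial coset of $\Lambda$ in its weight lattice. The set $\Omega$ of shortest vectors of $\Lambda'$ has 56 elements, of length $\sqrt3/2$. The units of order 3 are the $-1/2+c$ with $c\in\Omega$, and the remaining units are their negatives and $\pm1$.

Let $J$ be the space of Hermitian $3\times3$ matrices over $\oct$, and let $\Phi$ be the antidiagonal matrix with entries $1,1,1$. The product $\frac12(X\Phi Y+Y\Phi X)$ makes $J$ an exceptional Jordan algebra, whose automorphism group is $G={\rm F}_{4(-20)}$. This group preserves the cubic form $\det$ and the forms
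$${\rm tr}\,X=X_{22}+2\,\re X_{13},\qquad B(X,Y)=\re{\rm Tr}(X\Phi Y\Phi).$$
Conversely a linear map preserving $\det$ and ${\rm tr}$ lies in $G$, since its $B$-adjoint preserves $\det$ and fixes the identity $\Phi$. For $\zeta,w\in\oct$ let $\psi(\zeta,w)=ZZ^*$, where $Z=(w,\zeta,1)^T$. These matrices span $J$. The boundary of ${\rm H}^2_\oct$ is the $G$-orbit consisting of the rays through $\infty={\rm diag}(1,0,0)$ and through the $\psi(\zeta,w)$ with $2\,\re w=-|\zeta|^2$. We write such a point as $(\zeta,w)$, and put $0=(0,0)$.

\begin{dfn} The \emph{octonionic modular group} $\Gamma$ is the stabilizer in $G$ of the lattice $J(\cO)$ of matrices with entries in $\cO$.
\end{dfn}

It is a lattice in $G$ by the theorem of Borel and Harish-Chandra. For each subfield $\C\subset\oct$, the group ${\rm SL}(3,\C)$ acts on $J$ by $X\mapsto AXA^*$, preserving $\det$. The matrices $A$ and $-A$ act alike, and they lie in $G$ if $A^*\Phi A=\Phi$. Thus $\Gamma$ contains
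$$I=\left[\begin{array}{ccc}0&0&1\\0&-1&0\\1&0&0\end{array}\right],\qquad R_a={\rm diag}(\bar a,1,\bar a),\qquad C_\omega=\omega\,{\rm Id},$$
for each imaginary unit $a$ and each unit $\omega$ of order 3. We have $R_a(\zeta,w)=(\zeta a,\bar awa)$, and $I(\zeta,w)=(-\zeta\bar w,\bar w)$ when $|w|=1$.

Elementary matrices act on $\psi(\zeta,w)$ by the substitutions $w\mapsto w-\bar z\zeta$, $w\mapsto w+\nu$ and $\zeta\mapsto\zeta+z$. Their composite is the \emph{Heisenberg translation}
$$T_{(z,\nu)}:(\zeta,w)\longmapsto(\zeta+z,\ w-\bar z\zeta+\nu),$$
which preserves ${\rm tr}$ when $2\,\re\nu=-|z|^2$. The translations satisfying this condition with $z,\nu\in\cO$ form a subgroup $N$ of $\Gamma$, with group law
\begin{equation}\label{law}
T_{(z,\nu)}T_{(z',\nu')}=T_{(z+z',\,\nu+\nu'-\bar zz')}.
\end{equation}

The subgroup of $G$ fixing the matrices $\infty$ and $0$ is ${\rm Spin}(7)$. Its elements act by $(\zeta,w)\mapsto(\beta\zeta,\alpha w)$, where $\alpha\in{\rm SO}(\im\oct)$ and $\beta(\zeta x)=\beta(\zeta)\alpha(x)$. The kernel of $(\beta,\alpha)\mapsto\alpha$ is generated by $\iota:(\zeta,w)\mapsto(-\zeta,w)$. We put $M=\Gamma\cap{\rm Spin}(7)$.

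\begin{dfn} The \emph{level} between two elements $p,q$ of the orbit $\Gamma\infty\subset J(\cO)$ is the integer $B(p,q)\geqslant0$. The complex $\cC$ has vertex set $\Gamma\infty$, an edge for each pair at level 1, and a triangle for each triple of pairwise adjacent vertices.
\end{dfn}

The elements of $\Gamma\infty$ are primitive, so they lie on distinct rays and $B(p,q)=0$ only if $p=q$. Since $B(X,\infty)=X_{33}$, the neighbors of $\infty$ are the boundary points $v=(z,\nu)$ with $z,\nu\in\cO$. The group $N$ permutes them simply transitively. Hence $\Gamma$ is transitive on oriented edges, and $\Gamma_\infty=N\rtimes M$. For such a neighbor $v$ and any boundary point $\xi=(\zeta,w)$, applying $T_v^{-1}=T_{(-z,\bar\nu)}$ gives
\begin{equation}\label{F}
B(\xi,v)=|F_v(\xi)|^2,\qquad\text{where}\quad F_v(\xi)=w+\bar z\zeta+\bar\nu,\qquad \re F_v(\xi)=-\tfrac12|\zeta-z|^2.
\end{equation}
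The set $\{\xi : |F_v(\xi)|<1\}$ is the Cygan ball of depth 1 centered at $v$, in the terminology of \cite{MP}. By (\ref{F}), $v$ is adjacent to $0$ exactly when $\nu$ is a unit. There are three kinds of such vertices:
\begin{equation}\label{kinds}
(0,a)\ \text{with $a$ an imaginary unit};\qquad (\varepsilon,\omega)\ \text{with $|\varepsilon|=1$, $\omega$ of order 3};\qquad (z,-1)\ \text{with } |z|^2=2.
\end{equation}

\section{Cygan ball intersections}

For a boundary point $\xi\neq\infty$, let $S(\xi)$ be the set of neighbors $v$ of $\infty$ with $|F_v(\xi)|<1$. This section is devoted to the following statement.

\begin{prop}\label{key} For every $\xi$, the set $S(\xi)$ spans a nonempty connected subgraph of $\cC$. Moreover each neighbor $v$ of $\infty$ with $|F_v(\xi)|=1$ is adjacent to a vertex of $S(\xi)$.
\end{prop}

\subsection{Two lemmas on root lattices}\label{roots}

We use the following classical facts (see \cite{CSl}, Chapters 4 and 21, and \cite{Cox}, Section 11.8), normalized so that roots have length 1.

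\begin{itemize}
\item The facets of the Voronoi cell of $E_7$ or $E_8$ bisect the roots. So a lattice point which is not nearest to a given point can be brought closer by adding a root. Also, any two nearest lattice points are joined by a chain of nearest points differing by roots.
\item The Voronoi cell $\cV$ of $\Lambda$ has as vertices the elements of $\Omega$ and 576 vectors of length $\sqrt7/4$. The Gosset polytope $\cP={\rm Hull}(\Omega)$ has inradius $1/2$, and the centers of its 576 simplicial facets are $6/7$ times these vectors. In particular $\frac67\cV\subset\cP$.
\item The covering radius of $\cO$ is $1/\sqrt2$. The facets of the convex hull of its units are simplices at distance $3/4$ from the origin, and 7-dimensional cross-polytopes centered at the points $z/2$ with $z\in\cO$, $|z|^2=2$.
\end{itemize}

\begin{lem}\label{E7} Let $x,x'\in\im\oct$ with $|x-x'|^2\leqslant3/8$. Then there are $a\in\Lambda$ and $b\in\Lambda'$ with $b-a\in\Omega$ such that $|x-a|^2<55/64$ and $|x'-b|^2<55/64$.
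\end{lem}

\Pf Tile $\im\oct$ by the alcoves of the affine Weyl group of $\Lambda$. Each alcove has one vertex $a\in\Lambda$ and one vertex $b\in\Lambda'$, and $b-a\in\Omega$. From the fundamental weights of $E_7$, the squared distances of its eight vertices to $a$ and $b$ are:
$$\begin{array}{c|cccccccc}
a&0&1/4&1/3&3/8&5/12&1/2&3/4&7/16\\ \hline
b&3/4&1/2&5/12&3/8&1/3&1/4&0&7/16
\end{array}$$
Put $p=x'-x$, so that $|p|^2+\sqrt3\,|p|<3/2$. Perturb $x$ and $x'$ slightly, keeping this inequality, so that the segment between them passes from one alcove to the next only through interiors of facets. It is enough to obtain the bound $27/32$ for the perturbed points. If $y=x+sp$ with $s\in[0,1]$ lies in an alcove with vertices $a,b$, then
\begin{align*}
(1-s)|x-a|^2+s|x'-b|^2&=(1-s)|y-a|^2+s|y-b|^2+s(1-s)\left(|p|^2+2\la a-b,p\ra\right)\\
&\leqslant\max\left\{\tfrac34s,\ \tfrac34(1-s),\ \tfrac7{16}\right\}+\tfrac32s(1-s)\ \leqslant\ \tfrac{27}{32},
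\end{align*}
by convexity in $y$ and the table. So each alcove along the segment satisfies $|x-a|^2\leqslant27/32$ or $|x'-b|^2\leqslant27/32$. The first alcove satisfies the first inequality, and the last satisfies the second. Crossing a facet changes at most one of $a$ and $b$, so some alcove satisfies both. \EPf

\begin{lem}\label{E8} Let $e\in\oct$ have length 1, and let $A$ be the maximum of $\la\varepsilon,e\ra$ over the units $\varepsilon$. Then $A\geqslant1/\sqrt2$. If $A<3/4$, then $e$ makes an angle less than $\arctan(1/4)<14.1^\circ$ with some $z\in\cO$ having $|z|^2=2$.
\end{lem}

\Pf Let the ray through $e$ leave the convex hull of the units at $q$. Then $A\geqslant|q|\geqslant1/\sqrt2$. If $A<3/4$, then $q$ lies in a cross-polytope with vertices $z/2\pm f_i/\sqrt2$, where $f_1,\dots,f_7$ is an orthonormal basis of $z^\perp$. Let $\kappa$ be the angle between $e$ and $z$. From $|q|=1/(\sqrt2\cos\kappa)<3/4$ we get $\tan\kappa<1/\sqrt8$. Choosing the best vertex gives $\sqrt2A\geqslant\cos\kappa+\sin\kappa/\sqrt7$. The right side increases while $\tan\kappa<1/\sqrt7$, and at $\tan\kappa=1/4$ it equals $1.0618\ldots>3\sqrt2/4$. \EPf

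\subsection{Moving horizontally}

The next lemma is the heart of the argument. The natural move, by the unit closest to $\zeta$, also shifts the vertical coordinate and may leave the Cygan ball. We therefore aim in a direction which is tilted against the vertical offset.

\begin{lem}\label{move} Let $\xi=(\zeta,w)$ be a boundary point with $|w|\leqslant1$, $\im w\in\cV$ and $|\zeta|^2\geqslant3/4$. Then $0$ is adjacent to a vertex $(z,\nu)\in S(\xi)$ with $|\zeta-z|<|\zeta|$.
\end{lem}

\Pf Put $t=|\zeta|$ and write $w=-t^2/2+ru$, where $r\geqslant0$ and $u$ is imaginary of length 1. Then $0.866<t\leqslant\sqrt2$, $r<0.867$ and $r^2\leqslant1-t^4/4$. Let $\theta=\arccos(3/4)\approx41.41^\circ$, so that $\tan(\theta/2)=1/\sqrt7$. We choose a tilt $\gamma\in[0,\theta/2]$ and a weight $\lambda$ as follows.
$$\begin{array}{c|l|l|c}
\text{Case}&\text{Region}&\gamma&\lambda\\ \hline
\text{(i)}&t\leqslant1.08,\ r\leqslant0.67&13^\circ&0\\
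\text{(ii)}&t\leqslant1.08,\ r>0.67&13^\circ&0.45\\
\text{(iii)}&t>1.08,\ \sqrt7\,r>1+t^2/2&\theta/2&0\\
\text{(iv)}&t>1.08,\ \sqrt7\,r\leqslant1+t^2/2&\arctan\left(r/(1+t^2/2)\right)&0
\end{array}$$
In case (iii) we have $t^2<3/2$ and $r>0.59$. In case (iv) we have $1-w=de^{-\gamma u}$ with $d=|1-w|$. Here $d^2\leqslant2+t^2=2d\cos\gamma$, and so
\begin{equation}\label{mu}
d\leqslant2\cos\gamma,\qquad \mu:=\frac{\sqrt2\,t}{d}=\frac{\sqrt2\,t\cos\gamma}{1+t^2/2}\in[0.9,\,1].
\end{equation}

The map $z\mapsto\bar z\zeta/t$ is a linear isometry of $\oct$. Applying Lemma~\ref{E8} to the preimage of $e^{-\gamma u}$ gives one of two alternatives.

\medskip

{\bf First alternative:} there is $z\in\cO$ with $|z|^2=2$ such that $\bar z\zeta$ is within $14.1^\circ$ of $e^{-\gamma u}$.

We take $v=(z,-1)$. Since $\re\bar z\zeta\geqslant\sqrt2\,t\cos35^\circ>1$, we have $|\zeta-z|<t$. The modulus of $F_v(\xi)=w-1+\bar z\zeta$ is largest when $\bar z\zeta$ lies in the plane $\R+\R u$. So it suffices to bound $F=w-1+\sqrt2\,te^{\phi u}$ for $|\phi+\gamma|\leqslant14.1^\circ$.

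In cases (i)--(iii) we have $0.866<t<1.225$ and $-35^\circ\leqslant\phi\leqslant1.1^\circ$, whence $|\re F|=1+t^2/2-\sqrt2\,t\cos\phi<0.38$. The coefficient $r+\sqrt2\,t\sin\phi$ of $u$ lies in $[-0.7,0.9]$ in cases (i) and (ii), and in $[-0.41,0.87]$ in case (iii). So $|F|^2<0.96$. In case (iv), $|F|^2\leqslant d^2(1+\mu^2-2\mu\cos14.1^\circ)<0.3$ by (\ref{mu}).

\medskip

{\bf Second alternative:} there is a unit $\varepsilon$ such that $\bar\varepsilon\zeta$ is within the angle $\theta$ of $e^{-\gamma u}$.

In all four cases
\begin{equation}\label{mono}
t\cos(\gamma+\theta)>1/2,
\end{equation}
because $0.866\cos(13^\circ+\theta)$ and $1.08\cos(3\theta/2)$ both exceed $0.503$. Hence $|\zeta-\varepsilon|<t$. Put $\eta=w+\bar\varepsilon\zeta$. For $v=(\varepsilon,c-1/2)$ with $c\in\Omega$,
$$|F_v(\xi)|^2=|\eta|^2-\re\eta+1-2\la c,\im\eta\ra.$$
The minimum of this expression over $\Omega$ equals its minimum over $\cP$. Now $\cP$ contains $\frac67ru$ and the ball of radius $1/2$. Averaging with weights $\lambda$ and $1-\lambda$, the minimum is at most
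$$f(\eta)=|\eta|^2-\re\eta+1-(1-\lambda)|\im\eta|-\tfrac{12}7\lambda r\la u,\eta\ra .$$
It remains to show that $f(\eta)<1$.

On the sphere $|\eta-w|=t$, the quantities $|\eta|^2$, $\re\eta$ and $\la u,\eta\ra$ are affine functions of the projection of $\eta$ to $\R+\R u$. Hence $|\im\eta|=(|\eta|^2-(\re\eta)^2)^{1/2}$ is a concave function of this projection, and $f$ is a convex one. The spherical cap in which $\eta$ lies projects into the convex hull of the arc
$$\eta=w+te^{\phi u},\qquad \phi_-\leqslant\phi\leqslant\phi_+,\qquad\phi_\pm=-\gamma\pm\theta .$$
So it suffices to bound $f$ on this arc. There $f=\min(f_+,f_-)$, where
\begin{equation}\label{fpm}
f_\pm=\frac{\sigma^2+3}4+y^2-\left(\tfrac{12}7\lambda r\pm(1-\lambda)\right)y,\qquad \sigma=t^2+1-2t\cos\phi,\qquad y=r+t\sin\phi .
\end{equation}
Each $f_\pm$ has the form $c_0-c_1\cos\phi+c_2\sin\phi$ with $c_1>0$, so it has no local maximum for $|\phi|<90^\circ$. Thus $f$ is largest at an end of the arc or at a point where $y=0$.

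If $y=0$ we need $\sigma<1$. For $t\leqslant1$ this follows from (\ref{mono}). For $t>1$ it follows from $t^2\cos^2\phi=t^2-r^2>1-r^2\geqslant t^4/4$.

At the ends we show that $f_+(\phi_+)<1$ and $f_-(\phi_-)<1$. For fixed $\phi$ the functions (\ref{fpm}) are convex in each of $t$ and $r$, and jointly convex when $\lambda=0$. In cases (i)--(iii), the point $(t,r)$ lies in the quadrilateral whose vertices are listed in Table~\ref{values}. For (iii) this is seen by bounding the concave function $\sqrt{1-t^4/4}$ by its tangent at $t=1.08$. All the values in the table are less than 1, which settles these cases.

\begin{table}[h]
$$\begin{array}{ccc|ccc|ccc}
\multicolumn{3}{c|}{\text{Case (i)}}&\multicolumn{3}{c|}{\text{Case (ii)}}&\multicolumn{3}{c}{\text{Case (iii)}}\\
(t,r)&f_+&f_-&(t,r)&f_+&f_-&(t,r)&f_+&f_-\\ \hline
(0.866,0)&.521&.680&(0.866,0.67)&.780&.888&(1.08,0.59)&.728&.853\\
(0.866,0.67)&.852&.855&(0.866,0.867)&.840&.895&(1.08,0.815)&.991&.965\\
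(1.08,0)&.518&.850&(1.08,0.67)&.907&.994&(1.225,0.59)&.785&.959\\
(1.08,0.67)&.986&.792&(1.08,0.867)&.992&.959&(1.225,0.7)&.912&.973
\end{array}$$
\caption{The values $f_+(\phi_+)$ and $f_-(\phi_-)$ given by (\ref{fpm}), rounded up.}\label{values}
\end{table}

In case (iv) put $P=d-3t/4$ and $Q=\sqrt7\,t/4$. At the ends of the arc, $\eta-1=e^{-\gamma u}(-P\pm Qu)$, and therefore
$$f_\pm(\phi_\pm)-1=P^2+Q^2-(P+Q)\cos\gamma\mp(P-Q)\sin\gamma .$$
By (\ref{mu}),
$$P^2+Q^2\leqslant d\cos\gamma\left(2-\frac{3\mu}{\sqrt2}+\mu^2\right),\qquad P\pm Q=d\left(1-\frac{(3\mp\sqrt7)\mu}{\sqrt{32}}\right)>0 .$$
Using $\tan\gamma\leqslant1/\sqrt7$ we obtain $f_\pm(\phi_\pm)-1\leqslant d\cos\gamma\,(\mu^2-2.435\mu+1.378)$. This quadratic is negative at $\mu=0.9$ and at $\mu=1$, hence between them. \EPf

\subsection{Proof of Proposition~\ref{key}}

Write $\xi=(\zeta,w)$. The \emph{fiber} over $z\in\cO$ is the set of vertices $(z,\nu)$. Here $\nu$ runs over a coset of $\Lambda$, and two vertices of the fiber are adjacent when they differ by a root. Call $v$ \emph{centered} if it minimizes $|F_v(\xi)|$ in its fiber. By (\ref{F}) this means that $\im F_v(\xi)\in\cV$. By the first fact of Section~\ref{roots}, a vertex which is not centered has a neighbor in its fiber with smaller $|F_v(\xi)|$, and $S(\xi)$ meets each fiber in a connected or empty set.

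For a centered vertex, $|F_v(\xi)|^2\leqslant|\zeta-z|^4/4+3/4$. If $z$ is a nearest lattice point to $\zeta$ this is at most $13/16$, so $S(\xi)$ is nonempty. If $v$ is centered and $|F_v(\xi)|=1$, then $|\zeta-z|\geqslant1$. After translating $v$ to $0$, Lemma~\ref{move} provides a neighbor in $S(\xi)$. This proves the second assertion.

Now let $v\in S(\xi)$ be centered, and translate it to $0$. Suppose that $0\in\cO$ is not nearest to $\zeta$. We claim that $v$ is connected within $S(\xi)$ to the fiber over a strictly closer point. If $|\zeta|^2\geqslant3/4$ this is Lemma~\ref{move}. Otherwise choose a unit $\varepsilon$ maximizing $\re\bar\varepsilon\zeta$, so that $|\zeta-\varepsilon|<|\zeta|$. Put $x=\im w$ and $x'=x+\im\bar\varepsilon\zeta$. By Lemma~\ref{E8}, $|x-x'|^2\leqslant|\zeta|^2/2\leqslant3/8$. With $a,b$ as in Lemma~\ref{E7}, the vertices $(0,a)$ and $(\varepsilon,b-1/2)$ are adjacent. The corresponding values of $F$ are
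$$-\tfrac12|\zeta|^2+(x-a)\qquad\text{and}\qquad-\tfrac12|\zeta-\varepsilon|^2+(x'-b).$$
Both have squared modulus less than $9/64+55/64=1$, which proves the claim.

Thus every vertex of $S(\xi)$ is connected to the fiber over a nearest point. If two nearest points differ by a unit, translate them to $0$ and $\varepsilon$. Then $|\zeta|^2\leqslant1/2$ and $\re\bar\varepsilon\zeta=1/2$ is maximal, so the same argument joins their fibers. Any two nearest points are linked by such steps, and the proposition follows. \EPf

\section{The octonionic modular group}

Fix a unit $\omega$ of order 3, and write $T_z=T_{(z,\omega)}$ for a unit $z$. Lemma~\ref{cubic} below provides simple roots $a_1,\dots,a_7$ of $\Lambda$ for which $R=R_{a_1}\cdots R_{a_7}$ satisfies $R^3=C_\omega^{-1}$. Put $U=RT_1$. Our results are as follows.

\begin{thm}\label{main} The complex $\cC$ is connected and simply connected, and
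$$\Gamma=\la\,\Gamma_\infty,\ I\ \mid\ I^2,\ [I,R_{a_1}],\dots,[I,R_{a_7}],\ (UI)^3\,\ra .$$
\end{thm}

To write this out, choose a $\Z$-basis $z_1=1,z_2,\dots,z_8$ of $\cO$ consisting of units, and put $V_i=T_{(0,a_i)}$. By (\ref{law}), each element of $N$ has a unique normal form $T_{z_1}^{k_1}\cdots T_{z_8}^{k_8}V_1^{l_1}\cdots V_7^{l_7}$. Let $(m_{ij})$ be the Coxeter matrix of $a_1,\dots,a_7$, and write $[g,h]=ghg^{-1}h^{-1}$.

\begin{thm}\label{explicit} The group $\Gamma$ has a presentation with the 23 generators $R_{a_i}$, $T_{z_k}$, $V_i$, $I$ and the following 248 relations. In them $\iota$ stands for $R_{a_1}^2$, and each symbol $T_{(z,\nu)}$ stands for its normal form.
$$\begin{array}{ll}
\mathcal{A}_1:&(R_{a_i}R_{a_j})^{m_{ij}}=\iota\ \ (i\leqslant j,\ j>1),\qquad \iota^2=1,\qquad (R_{a_1}\cdots R_{a_7})^9=1;\\[3pt]
\mathcal{A}_2:&[V_i,V_j]=1\ \ (i<j),\qquad [T_{z_k},V_j]=1,\qquad [T_{z_k},T_{z_l}]=T_{(0,\,\bar z_lz_k-\bar z_kz_l)}\ \ (k<l);\\[3pt]
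\mathcal{A}_3:&R_{a_i}T_{z_k}R_{a_i}^{-1}=T_{(z_ka_i,\,\bar a_i\omega a_i)},\qquad R_{a_i}V_jR_{a_i}^{-1}=T_{(0,\,\bar a_ia_ja_i)};\\[3pt]
\mathcal{A}_4:&I^2=1,\qquad [I,R_{a_i}]=1,\qquad (R_{a_1}\cdots R_{a_7}T_1I)^3=1 .
\end{array}$$
\end{thm}

\begin{cor}\label{gens} The group $\Gamma$ has trivial abelianization, and it is generated by two elements of finite order.
\end{cor}

\medskip

{\bf The cusp stabilizer $\Gamma_\infty$:}

\begin{lem}\label{M} (a) For any system of simple roots $a_1,\dots,a_7$, the $R_{a_i}$ generate $M$. The group $M$ is perfect, it commutes with $I$, and $M/\la\iota\ra\simeq{\rm Sp}_6(2)$.\\
(b) $M$ is transitive on the $240\cdot56$ vertices of the second kind in (\ref{kinds}).
\end{lem}

\Pf (a) The image of $M$ under $\alpha$ lies in the rotation subgroup ${\rm Sp}_6(2)$ of ${\rm Aut}(\Lambda)=W(E_7)=\{\pm1\}\times{\rm Sp}_6(2)$. The image of $R_a$ is minus the reflection in $a$, so the $R_{a_i}$ generate this subgroup. Since $R_a^2=(\iota R_a)^2=\iota$, no proper subgroup of $M$ maps onto ${\rm Sp}_6(2)$. Hence the $R_{a_i}$ generate $M$, and $M$ is perfect. The matrices $R_a$ and $I$ commute.

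(b) A unit $\omega'$ of order 3 is a product $a(\bar a\omega')$ of two imaginary units, where $a$ is any root orthogonal to $\omega'$. So $\beta(M)$ is transitive on the units. It remains to show that the elements $C_{\omega'}$, which act by conjugation and fix $1$, generate a transitive group on $\Omega$.

Let $c,c'\in\Omega$ satisfy $\la c,c'\ra=-1/4$. In the quaternion algebra which they generate, they are vertices of a regular tetrahedron centered at the origin. The two corresponding conjugations generate its rotation group, so $c$ and $c'$ lie in one orbit. For each $c$ there are 27 such $c'$, so each orbit has at least 28 elements. If there were two orbits, each would consist of 28 vectors with pairwise negative inner products. This is impossible in $\R^7$. \EPf

{\bf The cubic relation:}

\begin{lem}\label{cubic} There are simple roots $a_1,\dots,a_7$ such that $R=R_{a_1}\cdots R_{a_7}$ satisfies $R^3=C_\omega^{-1}$. For any such choice, $(RT_1I)^3=1$.
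\end{lem}

\Pf The element $\alpha(C_\omega^{-1})$ has order 3 and fixes only the line through $\im\omega$. Such elements form a single class in $W(E_7)$, which contains the sixth powers of the Coxeter elements (\cite{Ca}). The eigenvalues of a Coxeter element are $-1$ and the primitive 18th roots of unity. So its negative has order 9, and the cube of its negative lies in that class. We may therefore choose simple roots with $\alpha(R)^3=\alpha(C_\omega^{-1})$. Negating all the $a_i$ multiplies $R$ by $\iota$, so we may assume that $R$ has order 9. Then $R^3=C_\omega^{-1}$.

Now let $\C=\R[\omega]$, and let $(\beta,\alpha)$ describe $R$. As $R$ has odd order and commutes with $C_\omega$, the rotation $\alpha$ fixes $\omega$. So $\beta$ is linear for right multiplication by $\C$. Its complex determinant is 1, because the stabilizer ${\rm Spin}(6)$ of $\omega$ is perfect. The element $C_\omega$ acts as $1$ on $\C$ and as right multiplication by $\omega$ on $\C^\perp$. Hence $\beta$ preserves both subspaces, and $\beta^3=\bar\omega$ on $\C^\perp$. Since $\beta$ is integral, its real characteristic polynomial on $\C^\perp$ is the ninth cyclotomic polynomial. Its complex eigenvalues there are thus the three distinct cube roots of $\bar\omega$, whose product is $\bar\omega$. Therefore $\beta$ is multiplication by $\omega$ on $\C$, and
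$$(RT_1I)^3=T_\omega I\,T_{\bar\omega}I\,T_1I\cdot R^3 .$$
The translations on the right are represented by matrices over $\C$. With $D={\rm diag}(1,\omega,1)$ we have $DT_zD^{-1}=T_{\omega z}$, so that $T_\omega I\,T_{\bar\omega}I\,T_1I=(DT_1I)^3$ as matrices. Here
$$T_1=\left[\begin{array}{ccc}1&-1&\omega\\0&1&1\\0&0&1\end{array}\right],\qquad DT_1I=\left[\begin{array}{ccc}\omega&1&1\\ \omega&-\omega&0\\1&0&0\end{array}\right].$$
The last matrix has characteristic polynomial $x^3-\omega$, so its cube is $C_\omega$. \EPf

{\bf Relations:} Call a triangle of $\cC$ \emph{principal} if it is a $\Gamma$-translate of $(\infty,0,v)$ with $v$ of the second kind in (\ref{kinds}). By Lemma~\ref{M}(b) the principal triangles form one orbit, which contains $(0,\infty,U0)$. A triangle $(\infty,(z,\nu),(z',\nu'))$ is principal whenever $|z-z'|=1$.

\begin{lem}\label{tetra} Every other triangle of $\cC$ is a face of a tetrahedron whose remaining three faces are principal.
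\end{lem}

\Pf We may take the triangle to be $(\infty,0,v)$. We look for a vertex $y=(\varepsilon,\omega')$ of the second kind which is adjacent to $v$. The face $(\infty,0,y)$ is then principal, and we test the face $(0,v,y)$ by applying $I$.

If $v=(0,a)$, take $\varepsilon=1$ and $\la\omega',a\ra=1/2$. Then $F_v(y)=\omega'-a$ is a unit. The horizontal coordinates of $v$ and $y$ differ by $1$, and those of $Iv$ and $Iy$ differ by $\bar\omega'$.

If $v=(z,-1)$, write $z=\varepsilon+\varepsilon'$ with orthogonal units $\varepsilon,\varepsilon'$. Then $\bar z\varepsilon=1+a$ for an imaginary unit $a$. Take $\la\omega',a\ra=-1/2$, so that $F_v(y)=\omega'+a$ is a unit of real part $-1/2$. The horizontal coordinates of $v$ and $y$ differ by $\varepsilon'$. Those of $Iv$ and $Iy$ differ by $z+\varepsilon\bar\omega'$, which has length $|1+a+\omega'|=1$. \EPf

{\em Proof of Theorem~\ref{main}.} Let $h(p)=B(p,\infty)$ be the depth of $p$. Suppose that $p=g\infty$ has depth $m>0$. Then $g^{-1}\infty=m\,\psi(\xi)$ for a boundary point $\xi$. The neighbors of $p$ are the $gv$ with $v$ adjacent to $\infty$, and $h(gv)=m|F_v(\xi)|^2$ by (\ref{F}). So $L(p)=gS(\xi)$, and Proposition~\ref{key} gives both hypotheses of Lemma~\ref{morse}. Thus $\cC$ is connected and simply connected. By Lemma~\ref{tetra} it remains so when only the principal triangles are kept. Lemmas~\ref{pres}, \ref{M} and \ref{cubic} now give the presentation. \EPf

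{\em Proof of Theorem~\ref{explicit}.} The right multiplications $\beta_a=\beta(R_a)$ satisfy $\beta_a\beta_b+\beta_b\beta_a=-2\la a,b\ra$. Together with $R^9=1$, this shows that the relations $\mathcal{A}_1$ hold in $M$. In the group which they define, $\iota$ is the square of every generator, so it is central of order at most 2. The quotient by $\iota$ is $W(E_7)/\{\pm1\}\simeq{\rm Sp}_6(2)$, since the ninth power of a Coxeter element is $-1$. So $\mathcal{A}_1$ presents $M$. By (\ref{law}) and uniqueness of normal forms, $\mathcal{A}_2$ presents $N$. The relations $\mathcal{A}_3$ give the action of $M$ on $N$, so the first three sets present $\Gamma_\infty$. Theorem~\ref{main} supplies $\mathcal{A}_4$. The four sets contain 29, 105, 105 and 9 relations. \EPf

{\em Proof of Corollary~\ref{gens}.} By Lemma~\ref{M}(b), the translations $T_{(\varepsilon,\omega')}$ are all conjugate to $T_1$ under $M$. Their quotients include $T_{(0,a)}$ for every root $a$, so they generate $N$. In the abelianization they have a common image, and the vertical translations are trivial. As some unit is the sum of two others, the common image is trivial too. The group $M$ is perfect, and the relations $I^2=(UI)^3=1$ then kill $I$.

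The element $Y=UI$ has order 3 and rotates the triangle $(0,\infty,U0)$. It normalizes the pointwise stabilizer $K\subset M$ of this triangle, which does not contain $\iota$ and has order $|M|/(240\cdot56)=216$. By the Frattini argument, the coset $KY$ contains an element $Y'$ of 3-power order which normalizes a Sylow 2-subgroup of $K$. This subgroup has 7 nontrivial elements, so $Y'$ commutes with one of them, say $k$. Every nontrivial element of a finite simple group belongs to a generating pair (\cite{GK}). So there is $m\in M$ such that $k$ and $m$ generate $M/\la\iota\ra$, and hence $M$.

Let $H=\la kY',mI\ra$. Both generators have finite order. Since $k$ and $Y'$ commute and have coprime orders, $H$ contains both. The subgroup $\la k,mI\ra$ of $M\times\la I\ra$ has commutator subgroup $M$. So $H$ contains $M$, then $I$ and $Y$, then $T_1=R^{-1}YI$, and hence $N$. By Theorem~\ref{main}, $H=\Gamma$. \EPf

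\begin{thebibliography}{FKN}

\bibitem[A]{A} D. Allcock, \emph{Reflection groups on the octave hyperbolic plane}, J. Algebra 213 (1999), 467--498.

\bibitem[Br]{Br} K. S. Brown, \emph{Presentations for groups acting on simply-connected complexes}, J. Pure Appl. Algebra 32 (1984), 1--10.

\bibitem[Ca]{Ca} R. W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972), 1--59.

\bibitem[CP]{CP} T. Church, A. Putman, \emph{The codimension-one cohomology of ${\rm SL}_n\Z$}, Geom. Topol. 21 (2017), 999--1032.

\bibitem[Coh]{Coh} P. M. Cohn, \emph{A presentation of ${\rm SL}_2$ for Euclidean imaginary quadratic number fields}, Mathematika 15 (1968), 156--163.

\bibitem[CSl]{CSl} J. H. Conway, N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem[CSm]{CSm} J. H. Conway, D. A. Smith, \emph{On Quaternions and Octonions}, A K Peters, 2003.

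\bibitem[Cor]{Cor} K. Corlette, \emph{Archimedean superrigidity and hyperbolic geometry}, Ann. of Math. 135 (1992), 165--182.

\bibitem[Cox]{Cox} H. S. M. Coxeter, \emph{Regular Polytopes}, 3rd ed., Dover, 1973.

\bibitem[DX]{DX} M. Deraux, M. Xu, \emph{Torsion in 1-cusped Picard modular groups}, arXiv preprint, 2022.

\bibitem[FFP]{FFP} E. Falbel, G. Francsics, J. R. Parker, \emph{The geometry of the Gauss--Picard modular group}, Math. Ann. 349 (2011), 459--508.

\bibitem[FP]{FP} E. Falbel, J. R. Parker, \emph{The geometry of the Eisenstein--Picard modular group}, Duke Math. J. 131 (2006), 249--289.

\bibitem[FKN]{FKN} A. J. Feingold, A. Kleinschmidt, H. Nicolai, \emph{Hyperbolic Weyl groups and the four normed division algebras}, arXiv:0805.3018.

\bibitem[GS]{GS} M. Gromov, R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992), 165--246.

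\bibitem[GK]{GK} R. M. Guralnick, W. M. Kantor, \emph{Probabilistic generation of finite simple groups}, J. Algebra 234 (2000), 743--792.

\bibitem[MP]{MP} A. Mark, J. Paupert, \emph{Presentations for cusped arithmetic hyperbolic lattices}, arXiv:1709.06691.

\bibitem[Po]{Po} D. Polletta, \emph{Presentations for the Euclidean Picard modular groups}, arXiv:1909.00251.

\bibitem[SV]{SV} T. A. Springer, F. D. Veldkamp, \emph{Octonions, Jordan Algebras and Exceptional Groups}, Springer, 2000.

\bibitem[Sw]{Sw} R. G. Swan, \emph{Generators and relations for certain special linear groups}, Adv. Math. 6 (1971), 1--77.

\bibitem[Y]{Y} J. Young, \emph{Presentations for sisters of one-cusped Picard modular groups}, arXiv:2610.40568.

\end{thebibliography}

\end{document}
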